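\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper, hmargin=2.6cm, vmargin={3cm,3cm}]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\el}{\mathsf{e}}
\newcommand{\zz}{\mathsf{z}}
\newcommand\inner[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
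\DeclareMathOperator{\im}{Im}

\title{The sharp threshold for recovering a lattice\\ from its Gaussian perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Move each point of a lattice in $\R^d$, $d\ge2$, by an independent Gaussian vector with covariance $\sigma^2I$, forget the labels, and observe the resulting set inside a ball. For large $\sigma$ we determine how large the ball must be for the lattice to be recoverable. The logarithm of the critical volume is asymptotic to $4\pi r\sigma\sqrt{(d-1)\log\sigma}$, where $r$ is read off from the dual lattice and equals $1$ for $\Z^d$. This is far below the order $\sigma^2$ at which the Bragg peaks become visible. Above the threshold an explicit statistic recovers the lattice, and below it every procedure fails. The same threshold holds for telling apart a large class of pairs of Delone sets.
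\end{abstract}

\section{Introduction and the main result}

Let $\Lambda\subset\R^d$ be a Delone set, that is, a uniformly discrete and relatively dense set. Let $\{\xi_x\}_{x\in\Lambda}$ be independent centered Gaussian vectors with covariance $\sigma^2I$, and put
\[
W=W(\Lambda,\sigma):=\{x+\xi_x\mid x\in\Lambda\}.
\]
The main example is a unimodular lattice $\Lambda=\cL$ (a lattice of covolume one), whose dual we denote by $\cL^\ast$. Write $e(t):=\exp(2\pi it)$, let $B_R$ be the closed ball of radius $R$ about the origin, and let $m_d$ be Lebesgue measure. Yakir \cite{yakir} proved that almost surely, for every $\lambda\in\R^d$,
\begin{equation}\label{eq:bragg}
\lim_{R\to\infty}\frac1{m_d(B_R)}\sum_{w\in W\cap B_R}\overline{e(\inner{w}{\lambda})}=\begin{cases}\exp(-2\pi^2\sigma^2|\lambda|^2)&\lambda\in\cL^\ast,\\0&\lambda\notin\cL^\ast.\end{cases}
\end{equation}
So the infinite set $W$ determines $\cL$, however large $\sigma$ is. An observer only has a bounded part of $W$, which leads to the question answered here: \textit{How large must $R$ be, in terms of $\sigma$, for $W\cap B_R$ to reveal the lattice?}

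The average in \eqref{eq:bragg} fluctuates on the scale $m_d(B_R)^{-1/2}$. The peak at $\lambda$ therefore rises above the noise only when $\log m_d(B_R)$ reaches $4\pi^2|\lambda|^2\sigma^2$. It turns out that the lattice can be seen much earlier. We let $\sigma\to\infty$ and consider windows $R=R(\sigma)$ which satisfy, for a fixed $\tau>0$,
\begin{equation}\label{eq:window}
\log m_d(B_R)=(2\tau+o(1))\,H,\qquad\text{where}\quad H:=2\pi\sigma\sqrt{(d-1)\log\sigma}.
\end{equation}
Denote by $P^{\sigma,R}_\Lambda$ the law of $W\cap B_R$. For two distinct Delone sets $\Lambda,\Lambda'$ put
\[
\mu:=\sum_{x\in\Lambda'}\delta_x-\sum_{x\in\Lambda}\delta_x,\qquad \rho(\Lambda,\Lambda'):=\dist(0,\supp\widehat\mu),
\]
where $\widehat\mu$ is the distributional Fourier transform. Thus $\rho$ is the lowest frequency at which the two sets differ. We call the pair \emph{persistent} if every Schwartz function $\varphi$ with $\varphi*\mu\not\equiv0$ satisfies $\liminf_{R\to\infty}R^{-d}\int_{B_R}|\varphi*\mu|^2\,\dd m_d>0$. Any two distinct lattices form a persistent pair, and for unimodular lattices Poisson summation gives
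\[
\rho(\cL,\cL')=\min\{|\lambda|:\lambda\in\cL^\ast\,\triangle\,(\cL')^\ast\}.
\]

\begin{theorem}\label{thm:main}
Let $d\ge2$, let $\Lambda,\Lambda'\subset\R^d$ be distinct Delone sets, and let $R$ satisfy \eqref{eq:window}. Then the total variation distance satisfies
\[
\lim_{\sigma\to\infty}d_{\rm TV}\big(P^{\sigma,R}_\Lambda,P^{\sigma,R}_{\Lambda'}\big)=\begin{cases}0&\text{if }\tau<\rho(\Lambda,\Lambda'),\\1&\text{if }\tau>\rho(\Lambda,\Lambda')\text{ and the pair is persistent.}\end{cases}
\]
\end{theorem}

\subsubsection*{Several remarks on Theorem \ref*{thm:main}}
\begin{enumerate}[label=\textbf{\arabic*.}]
\item If $\Lambda=\Z^d$ and $\Lambda'\ne\Z^d$ is a rotation of it, then $\rho=1$. The critical value of $\log m_d(B_R)$ is $4\pi\sigma\sqrt{(d-1)\log\sigma}$, whereas \eqref{eq:bragg} needs $4\pi^2\sigma^2$. In Section \ref{sec:procedure} we pass from pairs to the recovery of an unknown lattice.

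\item Persistence holds when both sets are periodic, since $\varphi*\mu$ is then almost periodic. By the ergodic theorem it also holds for almost every realization of a jointly stationary pair of random Delone sets. It cannot be dropped: moving one point gives $\rho=0$, while the distance tends to $0$. The first case of the theorem needs no such assumption.

\item Here is an informal explanation of the constant. A statistic of order $m$ can share the frequency $\lambda$ among $m$ points. This improves the damping in \eqref{eq:bragg} to $\exp(-2\pi^2\sigma^2|\lambda|^2/m)$, at the price of a standard deviation of about $(\sigma^d/m)^{m/2}$. The best choice of $m$ is about $\sigma/\sqrt{\log\sigma}$, and it gives a signal-to-noise ratio $e^{-|\lambda|H}$ in each cube of side $\sigma$. The theorem says that no statistic does better.

\item Dimension one is different. For $\Lambda=\Z+c$ and an integer $n\gg\sigma^2$, a variance computation shows that $\sum_{w\in W\cap[0,n]}w/n$ is close to $(n-1)/2+c$ modulo $1$. So $\Z$ and $\Z+\frac12$ are told apart in a window of polynomial size. We do not treat the critical case $\tau=\rho$, nor non-Gaussian perturbations.
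\end{enumerate}

Most of the work goes into the first case of Theorem \ref{thm:main}. The law of $W$ is a convolution product of the laws $U(x)$ of the single particles, so formally the ratio of the two laws is $\exp(\int\log U\,\dd\mu)$. If $\log U$ were analytic in a strip of width $b$, the gap in the spectrum of $\mu$ would make each local contribution to this integral as small as $e^{-2\pi\rho b}$. But $U(x)$ has no logarithm, and not even an inverse. We construct one after multiplying by idempotents that barely change either law, and we continue it analytically up to $b\approx H/2\pi$.

The damping in \eqref{eq:bragg} is the Debye--Waller factor of diffraction theory; see Hof \cite{hof}. Petrache and Viera \cite{pv} extended \eqref{eq:bragg} to quasi-periodic sets, and Antezana and Scazzola \cite{as1,as2} treated crystalline and more general atomic measures. These works let $R\to\infty$ with the noise fixed, and they use statistics of first or second order. Klatt, Kim and Torquato \cite{kkt} showed that suitable noise cancels all Bragg peaks, and that in a one-dimensional example the four-point function still shows the period. Peres and Sly \cite{ps} studied when the deletion of one point can be detected from the whole of $W$. We know of no earlier result that determines the size of the window needed for recovery.

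The mechanism behind the second case is known in optics \cite{so,gm}: when each source emits a single photon, correlations of order $m$ see the $m$-th power of the point spread function. Here $m$ has to grow with $\sigma$. A similar gap between first order and higher order statistics occurs in trace reconstruction \cite{np,chase}, where tests are also found by choosing a complex parameter in a generating function. For the first case, the closest work is that of Han and Niles-Weed \cite{hnw}, who bound distances between finite unlabeled samples by an orthogonal expansion around an i.i.d.\ law. We use an expansion of this kind within one cube of side $\sigma$. The new difficulty is to combine exponentially many cubes, because cutting $\mu$ into pieces destroys its spectral gap. Computing in a convolution algebra of laws goes back to Le Cam \cite{lecam}, and extracting a common component from independent variables is familiar from local limit theorems \cite{mcdonald}.

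\subsection{The recovery procedure}\label{sec:procedure}

The procedure uses $\sigma$ and a number $r\in(0,\tau)$. Put
\[
m:=\Big\lceil\frac{2\pi r\sigma}{\sqrt{(d-1)\log\sigma}}\Big\rceil,\qquad \ell:=\sigma\log\sigma,\qquad\beta:=1-\frac{\sigma^2}{\ell^2},\qquad\delta:=\frac1{\sqrt{\log\sigma}}.
\]
For $z\in\R^d$ and $\lambda\in B_r$ define
\begin{align*}
f_{z,\lambda}(w)&:=\exp\Big(-\frac{|w-z|^2}{2\beta\ell^2}\Big)\,\overline{e\Big(\frac{\inner{z+(w-z)/\beta}{\lambda}}{m}\Big)}\,\mathbf 1_{\{|w-z|\le\sigma^2\}},\\
Q(\lambda)&:=\beta^{d/2}\exp\Big(-\frac{2\pi^2\sigma^2|\lambda|^2}{\beta m^2}\Big),\qquad
C_m(\lambda):=\frac{(-1)^{m-1}}{m}\Big(\frac{2\pi\ell^2}{m}\Big)^{d/2}Q(\lambda)^m.
\end{align*}
With $Z_R:=5\sigma^2\Z^d\cap B_{R/2}$, the average in \eqref{eq:bragg} is replaced by
\[
M_R(\lambda):=\frac1{C_m(\lambda)\,|Z_R|}\sum_{z\in Z_R}\ \sum_{S\subset W,\ |S|=m}\ \prod_{w\in S}f_{z,\lambda}(w).
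\]
For large $\sigma$ this depends only on $W\cap B_R$. The inner sum is easy to compute, being the coefficient of $t^m$ in $\prod_{w\in W}(1+tf_{z,\lambda}(w))$. A nonzero lattice vector is \emph{primitive} if it is not an integer multiple of a shorter lattice vector.

\begin{theorem}\label{thm:procedure}
Let $d\ge2$, let $\Lambda=\cL$ be a unimodular lattice, let $R$ satisfy \eqref{eq:window} and let $0<r<\tau$. Then, in probability as $\sigma\to\infty$,
\[
M_R(\lambda)\to1\ \text{ for each primitive }\lambda\in\cL^\ast\cap B_r,\qquad\sup_{\lambda\in B_r,\ \dist(\lambda,\cL^\ast)\ge\delta}|M_R(\lambda)|\to0.
\]
\end{theorem}

Let $X_R:=\{\lambda:3\delta\le|\lambda|\le r,\ |M_R(\lambda)|\ge1/2\}$. Say that a unimodular lattice \emph{fits the data} if $X_R$ contains all its primitive dual vectors of length at most $r$, and every point of $X_R$ is within $\delta$ of a nonzero dual vector. Define
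\[
r(\cL):=\sup\{\rho(\cL,\cL'):\cL'\neq\cL\text{ unimodular}\}.
\]
This is at most the length of the longest vector in any basis of $\cL^\ast$, and $r(\Z^d)=1$.

\begin{corollary}\label{cor:recovery}
Let $d\ge 2$, let $\cL$ be unimodular and let $R$ satisfy \eqref{eq:window}.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $r(\cL)<r<\tau$, then with probability tending to one $\cL$ fits the data, and every lattice that fits the data lies in any prescribed neighborhood of $\cL$.
\item If $\tau<r(\cL)$, there is a unimodular $\cL'\ne\cL$ such that no estimator based on $W\cap B_R$ is consistent at both $\cL$ and $\cL'$.
\end{enumerate}
\end{corollary}

\paragraph{Notation.} Throughout, $\sigma$ is large and $o(1)$ refers to $\sigma\to\infty$. Positive constants $C,c$ may depend on $d$, on the Delone sets and on the fixed parameters, but not on $\sigma$. Note that $R=e^{O(H)}$ grows faster than any power of $\sigma$. For $y\in\C^d$ we write $|y|$ for the Hermitian norm and
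\[
g_s(y):=(2\pi s^2)^{-d/2}\exp\big(-(y_1^2+\dots+y_d^2)/2s^2\big).
\]
The norm of a measure is its total variation norm.

\section{Spectral gaps and marked particles}

A measure with a spectral gap almost annihilates analytic functions. We need a local form of this fact, in the spirit of the Bohr--Favard inequality. Its proof is in Appendix \ref{app:gap}.

\begin{lemma}\label{lem:gap}
Let $0<\rho'<\rho(\Lambda,\Lambda')$. For every large $b$ there are an integer $k\ge1$, a bounded continuous function $\Phi$ on $\R^d$ and a complex measure $\omega$ on $\{y\in\C^d:|y|=b\}$ such that
\[
\|\Phi\|_\infty\|\omega\|\le b^Ce^{-2\pi\rho'b},
\]
and such that the following holds for functions $F$ with values in a Banach space.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $F$ is a Schwartz function on $\R^d$, then $\int F\,\dd\mu=\int\Phi\,\Delta^kF\,\dd m_d$.
\item If $F$ is holomorphic near $\{y\in\C^d:|y-a|\le b\}$, then $\Delta^kF(a)=\int F(a+y)\,\dd\omega(y)$.
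\end{enumerate}
\end{lemma}

Next we give the observer more information, in a form that is mostly discrete. Put
\[
\sigma_0:=\frac\sigma{\log\sigma},\qquad s^2:=\sigma^2-\sigma_0^2,\qquad h:=\frac{\sigma}{\log^2\sigma},\qquad\alpha:=\sigma^{-d}.
\]
Let $\cS$ be the disjoint union of the grid $h\Z^d$, whose points we call \emph{sites}, and a copy of $\R^d$. For $y\in\C^d$ define a complex measure $\kappa_y$ on $\cS$ by
\[
\kappa_y(\{i\}):=(1-\alpha)h^dg_s(i-y),\qquad\kappa_y(\dd w):=\Big(g_\sigma(w-y)-\sum_{i\in h\Z^d}\kappa_y(\{i\})\,g_{\sigma_0}(w-i)\Big)\dd w.
\]
It has total mass $1$, and $y\mapsto\kappa_y$ is holomorphic in norm.

\begin{lemma}\label{lem:kappa}
Uniformly in $w\in\R^d$ and $|\im y|\le\ell$, the density of $\kappa_y$ on $\R^d$ equals $(1+o(1))\,\alpha\,g_\sigma(w-y)$. In particular, $\kappa_y$ is a probability measure for real $y$.
\end{lemma}

\begin{proof}
Put $u:=(\sigma_0^2y+s^2w)/\sigma^2$. Then $g_s(i-y)g_{\sigma_0}(w-i)=g_\sigma(w-y)g_{s\sigma_0/\sigma}(i-u)$, so the density equals $g_\sigma(w-y)(1-(1-\alpha)\Theta)$ with
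\[
\Theta:=h^d\sum_{i\in h\Z^d}g_{s\sigma_0/\sigma}(i-u)=\sum_{n\in\Z^d}\exp\Big(-2\pi^2\Big(\frac{s\sigma_0}{\sigma h}\Big)^2|n|^2\Big)\,e\Big(\frac{n_1u_1+\dots+n_du_d}h\Big).
\]
Here $s\sigma_0/(\sigma h)=(1+o(1))\log\sigma$ and $|\im u|/h=|\im y|/\sigma\le\log\sigma$. Hence $|\Theta-1|\le\exp(-\log^2\sigma)=o(\alpha)$. For real $y$ the number $\Theta$ is real, so the density is positive.
\end{proof}

We can now generate $W$ in two steps. First, each $x\in\Lambda$ independently chooses a state in $\cS$ with law $\kappa_x$. Then each particle at a site makes an independent jump with density $g_{\sigma_0}$, and the other particles stay where they are.

We record the outcome of the first step as follows. Let $I:=h\Z^d\cap B_{2R}$, $q:=\lceil\sigma^d\rceil$ and
\[
\Gamma:=(\Z/q\Z)^I\times\{\text{finite multisets in }B_R\}.
\]
This is a commutative monoid under addition of counts and union of multisets. Define $\iota:\cS\to\Gamma$ by sending a site $i\in I$ to the $i$-th unit vector, a point $w\in B_R$ of the copy of $\R^d$ to the singleton $\{w\}$, and all other states to the neutral element.

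Let $\cA$ be the commutative Banach algebra of complex measures on $\Gamma$ under convolution, with unit $1$. For a measure $\kappa$ on $\cS$, let $[\kappa]\in\cA$ be its image under $\iota$. Put
\[
U(y):=[\kappa_y],\qquad\zz_i:=[\delta_i]\quad(i\in h\Z^d).
\]
Note that $\zz_i^q=1$ for every site, and $\zz_i=1$ for $i\notin I$. If $a\in\R^d$, $|a|\ge3R$ and $|y-a|\le\ell$, then $\re y$ is at distance at least $|a|/4$ from $B_{2R}$. Since $\kappa_y$ has total mass $1$, Lemma \ref{lem:kappa} gives
\begin{equation}\label{eq:far}
\|U(y)-1\|\le2|\kappa_y|(I\cup B_R)\le\exp\big(-|a|^2/40\sigma^2\big).
\end{equation}
Thus the products
\[
G:=\prod_{x\in\Lambda}U(x),\qquad G':=\prod_{x\in\Lambda'}U(x)
\]
converge in $\cA$. They are the laws of the record for $\Lambda$ and for $\Lambda'$.

\begin{lemma}\label{lem:reduction}
We have $d_{\rm TV}(P_\Lambda^{\sigma,R},P_{\Lambda'}^{\sigma,R})\le\|G-G'\|+o(1)$.
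\end{lemma}

\begin{proof}
Given an element of $\Gamma$, read the counts as integers in $[0,q)$, perform the second step, and keep the points in $B_R$. This rule does not depend on $\Lambda$. It reproduces $W\cap B_R$ unless some site of $I$ holds at least $q$ particles, or some particle jumps into $B_R$ from a site outside $B_{2R}$.

The count at a site is a sum of independent indicators with total mean at most $Ch^d$. So the first event has probability at most $|I|(Ch^d)^q/q!\le|I|e^{-\sigma^d}=o(1)$. The second has probability at most $\sum_{|i|>2R}Ch^d\exp(-c|i|^2/\sigma_0^2)=o(1)$.
\end{proof}

\section{Windows below the threshold}

In this section $\tau<\rho:=\rho(\Lambda,\Lambda')$. Fix $\eps\in(0,\frac1{100})$ and $\tau'$ such that
\[
\tau<\tau'<(1-\eps)\sqrt{1-10\eps}\,\rho,
\]
and put
\[
b:=\sigma\sqrt{(1-10\eps)(d-1)\log\sigma},\qquad K:=\exp\big((\log\sigma)^{3d+2}\big).
\]
For $j\in\sigma\Z^d$ let
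\[
D_j:=j+[-\sigma/2,\sigma/2)^d,\qquad\Omega_j:=\{y\in\C^d:|y-j|<b+d\sigma\}.
\]
Let $G_j$ and $G'_j$ be the products of $U(x)$ over $x\in\Lambda\cap D_j$ and over $x\in\Lambda'\cap D_j$. The next lemma provides the local logarithm of $U$.

\begin{lemma}\label{lem:local}
For every $j\in\sigma\Z^d$ there are an idempotent $\eta_j\in\cA$, an invertible element $V_j$ of the algebra $\eta_j\cA$, and a holomorphic function $F_j:\Omega_j\to\eta_j\cA$, such that for all $y\in\Omega_j$:
\begin{enumerate}[label={\rm(\roman*)}]
\item $U(y)\eta_j=V_j\exp(F_j(y))$, and $F_j(y)$ has total mass zero and norm at most $K$;
\item $\|G_j(1-\eta_j)\|\le\exp(-\sigma^{1+\eps})$ and $\|G'_j(1-\eta_j)\|\le\exp(-\sigma^{1+\eps})$;
\item there is a function $\phi$ on $\Gamma$ with $\|\phi\|_{L^2(G_j)}\le1$ and $\|G_jF_j(y)-\phi\cdot G_j\|\le\exp(-\sigma^{1+\eps})$.
\end{enumerate}
\end{lemma}

Here $\phi\cdot G_j$ is the measure with density $\phi$ with respect to $G_j$. We first deduce the indistinguishability from Lemma \ref{lem:local}, and then prove the lemma in Section \ref{sec:local}.

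\begin{proof}[Proof of Theorem \ref{thm:main} for $\tau<\rho$]
Take $k,\Phi,\omega$ from Lemma \ref{lem:gap}, with the above $b$ and with $\rho'=(1-\eps)\rho$. Let $J$ be the set of $j$ for which $D_j$ meets $B_{3R}$, and let $\theta:=e^{-\tau'H}$. Since $2\pi\rho'b=(1-\eps)\sqrt{1-10\eps}\,\rho H$, we have
\begin{equation}\label{eq:theta}
K\sigma^d\|\Phi\|_\infty\|\omega\|=o(\theta),\qquad|J|\,\theta^2\to0.
\end{equation}

\emph{Step 1: the local terms.} For $j\in J$ define
\[
X_j:=\int_{D_j}\Phi(a)\,\Delta^kF_j(a)\,\dd a=\int_{D_j}\Phi(a)\int F_j(a+y)\,\dd\omega(y)\,\dd a.
\]
By (i) and \eqref{eq:theta}, $X_j$ lies in $\eta_j\cA$, has total mass zero, and satisfies $\|X_j\|\le\theta$. The expression
\[
X\mapsto\inf_\phi\big\{\|\phi\|_{L^2(G_j)}+\exp(\sigma^{1+\eps})\|X-\phi\cdot G_j\|\big\}
\]
is a continuous seminorm on $\cA$. By (iii) it is at most $2$ at each $G_jF_j(y)$, and hence it is $o(\theta)$ at $G_jX_j$. So there is $\phi_j$ with $\|\phi_j\|_{L^2(G_j)}\le\theta$ and $\|G_jX_j-\phi_j\cdot G_j\|\le\exp(-\sigma^{1+\eps})$. As $G_jX_j$ has total mass zero, we may subtract from $\phi_j$ its mean, at the cost of doubling the last bound. Now
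\[
G_j\eta_j\exp(X_j)=G_j-G_j(1-\eta_j)+G_jX_j+G_j\big(\exp(X_j)-1-X_j\big).
\]
Using (ii) and $\exp(-\sigma^{1+\eps})=o(\theta^2)$, we obtain
\begin{equation}\label{eq:block}
G_j\eta_j\exp(X_j)=(1+\phi_j)\cdot G_j+R_j,\qquad\int\phi_j\,\dd G_j=0,\qquad\|R_j\|\le2\theta^2.
\end{equation}

\emph{Step 2: an exact identity.} Let $\eta:=\prod_{j\in J}\eta_j$. For $y$ within distance $\ell$ of a real point outside $B_{3R}$, the bound \eqref{eq:far} allows us to define $\Log U(y):=-\sum_{l\ge1}(1-U(y))^l/l$. Together with (i), this shows that $U(y)\eta$ is invertible in $\eta\cA$ for every $y\in\R^d$.

The smooth one-form $(U\eta)^{-1}\dd(U\eta)$ on $\R^d$ is closed, because $\cA$ is commutative. Hence it has a primitive $\cF:\R^d\to\eta\cA$. We have $\nabla\cF=\eta\nabla F_j$ near $D_j$, and $\nabla\cF=\eta\nabla\Log U$ outside $B_{3R}$. Since $d\ge2$, the complement of $B_{3R}$ is connected, so we may normalize $\cF$ to equal $\eta\Log U$ there. The function $\eta\,U\exp(-\cF)$ has zero gradient and equals $\eta$ outside $B_{3R}$. Therefore $\eta\exp(\cF)=\eta U$ on all of $\R^d$, and
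\[
G'\eta=G\eta\exp\Big(\int\cF\,\dd\mu\Big).
\]
By \eqref{eq:far} and Cauchy's estimates, $\cF$ is a Schwartz function. Lemma \ref{lem:gap}(a) gives
\[
\int\cF\,\dd\mu=\eta\Big(X_\infty+\sum_{j\in J}X_j\Big),\qquad X_\infty:=\int_{\R^d\setminus\bigcup_{j\in J}D_j}\Phi\,\Delta^k\Log U\,\dd m_d.
\]
By Lemma \ref{lem:gap}(b) and \eqref{eq:far}, $\|X_\infty\|\to0$. Write $G=G_\infty\prod_{j\in J}G_j$, where $G_\infty$ is the probability measure contributed by the remaining points of $\Lambda$. We have shown that
\begin{equation}\label{eq:identity}
G'\eta=G_\infty\exp(X_\infty)\prod_{j\in J}G_j\eta_j\exp(X_j).
\end{equation}

\emph{Step 3: summing the errors.} The element $\prod_j\big((1+\phi_j)\cdot G_j\big)-\prod_jG_j$ is the image, under addition in $\Gamma$, of the measure on $\Gamma^J$ with density $\prod_j(1+\phi_j)-1$ with respect to $\bigotimes_jG_j$. The $\phi_j$ are independent and centered under this product measure. So, by the Cauchy--Schwarz inequality and \eqref{eq:theta},
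\[
\Big\|\prod_{j\in J}\big((1+\phi_j)\cdot G_j\big)-\prod_{j\in J}G_j\Big\|\le\big((1+\theta^2)^{|J|}-1\big)^{1/2}\to0.
\]
Also $\|(1+\phi_j)\cdot G_j\|\le1+\theta^2$, so the terms $R_j$ in \eqref{eq:block} change the product by at most $(1+3\theta^2)^{|J|}-1\to0$ in norm. Thus \eqref{eq:identity} gives $\|G'\eta-G\|\to0$. In the same way, (ii) gives $\|G'\eta-G'\|\le(1+\theta^2)^{|J|}-1\to0$. Hence $\|G-G'\|\to0$, and Lemma \ref{lem:reduction} completes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lem:local}}\label{sec:local}

Fix $j$; all estimates below are uniform in $j$. Put $\sigma_1^2:=(1-\eps)\sigma^2$. Let $v$ be the probability measure on $\cS$ proportional to the measure with atoms $h^dg_{\sigma_1}(i-j)$ and density $\alpha g_{\sigma_1}(w-j)$. Put
\[
V:=[v],\qquad I_j:=\{i\in h\Z^d:|i-j|\le\ell\},\qquad A^2:=\sigma^{d-1-6\eps},\qquad\gamma:=\sigma^{1-d+4\eps}.
\]

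\begin{claim}\label{claim:reference}
We have $v(\cS\setminus I_j)\le2\sigma^{-d}$. There is $p\in(0,1)$, independent of $\sigma$, such that $\kappa_x\ge pv$ for all $x\in D_j$. Moreover, $\|\dd\kappa_y/\dd v\|_{L^2(v)}\le A$ for all $y\in\Omega_j$.
\end{claim}

\begin{proof}
Since $h=o(\sigma)$, the normalizing constant of $v$ is $1+o(1)$. The copy of $\R^d$ has mass $(1+o(1))\alpha$, and the sites outside $I_j$ have mass at most $\exp(-c\log^2\sigma)$. This proves the first assertion.

Let $s_*$ be either $s$ or $\sigma$, so that $s_*^2-\sigma_1^2\ge\eps\sigma^2/2$. Completing the square gives, for all $w\in\R^d$,
\[
\frac{g_{s_*}(w-x)}{g_{\sigma_1}(w-j)}\ge c\exp\Big(-\frac{|x-j|^2}{2(s_*^2-\sigma_1^2)}\Big).
\]
With Lemma \ref{lem:kappa}, this proves the second assertion. Similarly, for some $w_0\in\R^d$ that does not depend on $w$,
\[
\frac{|g_{s_*}(w-y)|^2}{g_{\sigma_1}(w-j)}\le\frac C{\sigma^d}\exp\Big(\frac{|\im y|^2}{s_*^2}+\frac{|\re y-j|^2}{2\sigma_1^2-s_*^2}-\frac{|w-w_0|^2}{3\sigma^2}\Big).
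\]
Both $s_*^2$ and $2\sigma_1^2-s_*^2$ are at least $(1-2\eps)\sigma^2$. Summing over the sites, integrating over $\R^d$ and using Lemma \ref{lem:kappa}, we get
\[
\Big\|\frac{\dd\kappa_y}{\dd v}\Big\|^2_{L^2(v)}\le C\exp\Big(\frac{|y-j|^2}{(1-2\eps)\sigma^2}\Big)\le\sigma^{(1-8\eps)(d-1)+o(1)}\le A^2.\qedhere
\]
\end{proof}

By Claim \ref{claim:reference}, each $U(x)$ with $x\in D_j$ is a mixture of $V$, with weight $p$, and another probability measure. The cube $D_j$ contains at least $c\sigma^d$ points of $\Lambda$. Expanding the product and using the Chernoff bound for the binomial law, we find an integer $n\ge c\sigma^d$ and positive measures $\widetilde G_j,E_j$ with
\begin{equation}\label{eq:background}
G_j=V^n\widetilde G_j+E_j,\qquad\|\widetilde G_j\|\le1,\qquad\|E_j\|\le\exp(-c\sigma^d).
\end{equation}
The same holds for $G'_j$.

We now diagonalize the elements $\zz_i$, $i\in I_j$. Let $\zeta=(\zeta_i)_{i\in I_j}$ range over the vectors of $q$-th roots of unity with $\zeta_i=1$ for $i\notin I$. Since $|I_j|\le C(\log\sigma)^{3d}$, there are at most $K$ such vectors. Put
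\[
\Pi_\zeta:=\prod_{i\in I_j\cap I}\Big(\frac1q\sum_{l=0}^{q-1}\big(\overline{\zeta_i}\,\zz_i\big)^l\Big).
\]
These are mutually orthogonal idempotents of norm at most $1$. Their sum is $1$, and $\zz_i\Pi_\zeta=\zeta_i\Pi_\zeta$ for all $i\in I_j$. Let $\widehat v(\zeta):=\sum_{i\in I_j}v(\{i\})\zeta_i$. Call $\zeta$ \emph{good} if $|\widehat v(\zeta)|\ge v(I_j)-\gamma$, and define
\[
\eta_j:=\sum_{\zeta\text{ good}}\Pi_\zeta,\qquad V_j:=V\eta_j.
\]

\begin{claim}\label{claim:characters}
For every integer $n'\ge n/2$,
\begin{equation}\label{eq:bad}
\|V^{n'}(1-\eta_j)\|\le\exp(-c\sigma^{1+4\eps}).
\end{equation}
If $\zeta$ is good, then $V\Pi_\zeta$ is invertible in $\Pi_\zeta\cA$, and for all $y\in\Omega_j$ the element
\[
Y_\zeta(y):=(U(y)-V)(V\Pi_\zeta)^{-1}
\]
has norm at most $1/2$.
\end{claim}

\begin{proof}
If $\zeta$ is not good, then $\|V\Pi_\zeta\|\le|\widehat v(\zeta)|+v(\cS\setminus I_j)\le1-\gamma$. So the left side of \eqref{eq:bad} is at most $K(1-\gamma)^{n/2}$. Since $n\gamma\ge c\sigma^{1+4\eps}$, this proves \eqref{eq:bad}.

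If $\zeta$ is good, put $u:=\widehat v(\zeta)/|\widehat v(\zeta)|$. Then
\[
\sum_{i\in I_j}v(\{i\})|\zeta_i-u|^2=2v(I_j)-2|\widehat v(\zeta)|\le2\gamma.
\]
Let $\kappa$ be either $v$ or $\kappa_y$. It has total mass $1$, so the Cauchy--Schwarz inequality and Claim \ref{claim:reference} give
\begin{align*}
\|([\kappa]-u)\Pi_\zeta\|&\le\sum_{i\in I_j}|\kappa(\{i\})|\,|\zeta_i-u|+2|\kappa|(\cS\setminus I_j)\\
&\le A\big(2\gamma+4v(\cS\setminus I_j)\big)^{1/2}\le2A\sqrt\gamma=2\sigma^{-\eps}.
\end{align*}
By the Neumann series, $V\Pi_\zeta$ has an inverse in $\Pi_\zeta\cA$ of norm at most $2$. Hence $\|Y_\zeta(y)\|\le8\sigma^{-\eps}\le1/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
By Claim \ref{claim:characters}, $V_j$ is invertible in $\eta_j\cA$ and
\[
F_j(y):=\sum_{\zeta\text{ good}}\ \sum_{l\ge1}\frac{(-1)^{l-1}}l\,Y_\zeta(y)^l
\]
is holomorphic on $\Omega_j$, with norm at most $K$. For good $\zeta$ we have
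\[
V\Pi_\zeta\exp(F_j(y))=V\big(\Pi_\zeta+Y_\zeta(y)\big)=U(y)\Pi_\zeta.
\]
Total mass is a multiplicative functional on $\cA$, and it vanishes at $U(y)-V$. So it vanishes at $F_j(y)$. This proves (i). Part (ii) follows from \eqref{eq:background} and \eqref{eq:bad}, since $\|1-\eta_j\|\le K$ and $d\ge2$.

To prove (iii), let $N:=\lceil2\sigma^{1+\eps}\rceil\le n/2$ and consider
\[
T:=\sum_{l=1}^N\frac{(-1)^{l-1}}l\,V^{n-l}(U(y)-V)^l.
\]
For good $\zeta$ and $l\le n$ we have $V^nY_\zeta(y)^l=V^{n-l}(U(y)-V)^l\Pi_\zeta$. Hence $\|V^nF_j(y)-\eta_jT\|\le K2^{-N}$.

The function $\chi:=\dd\kappa_y/\dd v-1$ has mean zero under $v$ and satisfies $\|\chi\|_{L^2(v)}\le A$. In particular $\|U(y)-V\|\le A$, and \eqref{eq:bad} gives $\|(1-\eta_j)T\|\le NA^N\exp(-c\sigma^{1+4\eps})$. Combining these bounds with \eqref{eq:background},
\[
\|G_jF_j(y)-T\widetilde G_j\|\le K2^{-N}+NA^Ne^{-c\sigma^{1+4\eps}}+Ke^{-c\sigma^d}\le\exp(-\sigma^{1+\eps}).
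\]

It remains to bound the density of $T\widetilde G_j$. By commutativity, $V^{n-l}(U(y)-V)^l$ is the image of $\chi_l\cdot v^{\otimes n}$ under the map $(x_1,\dots,x_n)\mapsto\iota(x_1)+\dots+\iota(x_n)$ from $\cS^n$ to $\Gamma$, where
\[
\chi_l(x_1,\dots,x_n):=\binom nl^{-1}\sum_{S\subset\{1,\dots,n\},\ |S|=l}\ \prod_{i\in S}\chi(x_i).
\]
The summands are orthogonal in $L^2(v^{\otimes n})$. Therefore, for $l\le N$,
\[
\|\chi_l\|^2_{L^2(v^{\otimes n})}\le\binom nl^{-1}A^{2l}\le\Big(\frac{NA^2}n\Big)^l\le(C\sigma^{-5\eps})^l\le4^{-l}.
\]
Thus $T\widetilde G_j$ is the image of a measure on $\cS^n\times\Gamma$ whose density with respect to $v^{\otimes n}\otimes\widetilde G_j$ has $L^2$ norm at most $1$. Taking images replaces a density by a conditional expectation. So $T\widetilde G_j$ has a density of $L^2$ norm at most $1$ with respect to $V^n\widetilde G_j$. Since $V^n\widetilde G_j\le G_j$, the same is true with respect to $G_j$.
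\end{proof}

\section{Windows above the threshold}

Fix $0<r<\tau$ and recall the notation of Section \ref{sec:procedure}. Uniformly in $\lambda\in B_r$, and writing $Q=Q(\lambda)$,
\begin{equation}\label{eq:sizes}
\sigma^{(d-1)m}=e^{(r+o(1))H},\qquad\sigma^{-(d-1)/2-o(1)}\le Q\le1,\qquad\ell^d/m=\sigma^{d-1+o(1)}.
\end{equation}
In particular $m=o(H)$. Let $\psi(x):=\exp(-|x|^2/2\ell^2)$. Given $z\in\R^d$ and $\lambda\in B_r$, put
\[
u_x:=f_{z,\lambda}(x+\xi_x)\mathbf 1_{\{|x-z|\le2\sigma^2\}},\qquad\widetilde a_x:=\E[u_x],\qquad a_x:=Q\,\psi(x-z)\,\overline{e(\inner x\lambda/m)}.
\]
Note that $|u_x|\le1$, and that $|u_x|$ does not depend on $\lambda$.

\begin{lemma}\label{lem:localization}
Let $Z\subset B_{R/2}$ be a $5\sigma^2$-separated set. The families $(u_x)_{x\in\Lambda}$ belonging to different $z\in Z$ are independent. With probability $1-o(1)$, we have $f_{z,\lambda}(x+\xi_x)=u_x$ for all $z\in Z$, $\lambda\in B_r$ and $x\in\Lambda$. Moreover, uniformly in $z$ and $\lambda$,
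\begin{equation}\label{eq:sums}
\sum_{x\in\Lambda}|\widetilde a_x-a_x|\le\exp\Big(-\frac{\sigma^2}{3\log^2\sigma}\Big),\qquad\sum_{x\in\Lambda}\E|u_x|\le C\ell^d,\qquad\sum_{x\in\Lambda}|\widetilde a_x|\le CQ\ell^d.
\end{equation}
\end{lemma}

\begin{proof}
The balls of radius $2\sigma^2$ about the points of $Z$ are disjoint, which gives the independence. For a given $z$, the probability that some $x$ with $|x-z|>2\sigma^2$ lands within distance $\sigma^2$ of $z$ is at most $e^{-\sigma^2/3}$. As $|Z|\le e^{O(H)}$, the second assertion follows.

For \eqref{eq:sums} we use the identity
\[
\exp\Big(-\frac{|w-z|^2}{2\beta\ell^2}\Big)g_\sigma(w-x)=\beta^{d/2}\,\psi(x-z)\,g_{\sigma\sqrt\beta}\big(w-z-\beta(x-z)\big).
\]
It shows that $\E|u_x|\le\psi(x-z)$, and that $\widetilde a_x$ would equal $a_x$ if we removed the indicators from $f_{z,\lambda}$ and $u_x$. For $|x-z|\le2\sigma^2$ the indicator in $f_{z,\lambda}$ changes the mean by at most $\exp(-\sigma^4/2\ell^2)$. The remaining $x$ contribute at most $\sum_{|x-z|>2\sigma^2}\psi(x-z)\le\exp(-\sigma^4/\ell^2)$. This gives the first bound. The other two follow from $\sum_{x\in\Lambda}\psi(x-z)\le C\ell^d$.
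\end{proof}

By Lemma \ref{lem:localization} we may replace the values of $f_{z,\lambda}$ on $W$ by the variables $u_x$, and we do so in both proofs below.

\begin{proof}[Proof of Theorem \ref{thm:main} for $\tau>\rho$]
Choose $\rho<r<r'<\tau$. There is a Schwartz function $\varphi$ with $\supp\widehat\varphi\subset B_r$ and $\varphi*\mu\not\equiv0$. The function $\varphi*\mu$ is bounded, so by persistence $|\varphi*\mu|\ge c$ on a subset of $B_{R/2}$ of measure at least $cR^d$. Let $Z$ be a maximal $5\sigma^2$-separated subset of it. Then $|Z|\ge cR^d/\sigma^{2d}=e^{(2\tau+o(1))H}$.

Fix $z\in Z$. Since $\ell^2/m\to\infty$, we have, uniformly in $z$,
\[
\int_{B_r}\widehat\varphi(\lambda)e(\inner z\lambda)\int\psi^m(x-z)\overline{e(\inner x\lambda)}\,\dd\mu(x)\,\dd\lambda=\int\varphi(z-x)\psi^m(x-z)\,\dd\mu(x)=\varphi*\mu(z)+o(1).
\]
So for some $\lambda=\lambda_z\in B_r$ the inner integral on the left has modulus at least $c$. This means that $|\int a_x^m\,\dd\mu(x)|\ge cQ^m$. By \eqref{eq:sizes} and \eqref{eq:sums}, the same holds with $\widetilde a_x$ in place of $a_x$. Consider
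\[
\Psi(t):=\int\log(1+t\widetilde a_x)\,\dd\mu(x),\qquad|t|<1.
\]
Its $m$-th Taylor coefficient has modulus at least $cQ^m/m$. With $t_0:=(m/\ell^d)^{1/2}\le1/2$, Cauchy's inequality and \eqref{eq:sizes} give
\[
\max_{|t|\le t_0}|\Psi(t)|\ge c(Qt_0)^m/m\ge e^{-(r+o(1))H}.
\]
Since $\Psi(0)=0$, we can choose $t=t_z$ with $|t|\le t_0$ and $|\Psi(t)|=e^{-r'H}$. Define
\[
T_z:=\prod_{w\in W}\big(1+tf_{z,\lambda}(w)\big)\Big/\prod_{x\in\Lambda}(1+t\widetilde a_x).
\]
If $W$ comes from $\Lambda$, then $\E T_z=1$. If it comes from $\Lambda'$, then $\E T_z=e^{\Psi(t)}$, which is at distance at least $\frac12e^{-r'H}$ from $1$. In both cases, with the product taken over the relevant set,
\[
\frac{\E|T_z|^2}{|\E T_z|^2}=\prod_x\Big(1+\frac{|t|^2\,\E|u_x-\widetilde a_x|^2}{|1+t\widetilde a_x|^2}\Big)\le\exp(Ct_0^2\ell^d)=e^{Cm}.
\]
Choose $c_z\in\C$ with $|c_z|=1$ and $c_z(e^{\Psi(t)}-1)>0$. The statistic $\sum_{z\in Z}\re\big(c_z(T_z-1)\big)$ has mean $0$ under $\Lambda$ and mean at least $\frac12|Z|e^{-r'H}$ under $\Lambda'$. Its variance is at most $|Z|e^{Cm}$ under both. Since $|Z|e^{-2r'H-Cm}\to\infty$, Chebyshev's inequality gives a test whose two error probabilities tend to zero.
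\end{proof}

\subsection{Proof of Theorem \ref{thm:procedure}}

Now $\Lambda=\cL$ and $Z=Z_R$. Let $\el_m(u)$ denote the $m$-th elementary symmetric polynomial of a summable family $u=(u_x)_{x\in\cL}$. Then $M_R(\lambda)$ is the average over $z\in Z_R$ of the independent variables
\[
S_z(\lambda):=\el_m(u)/C_m(\lambda).
\]
We will use that $|C_m(\lambda)|\ge Q^m/m$.

\begin{claim}\label{claim:mean}
Uniformly in $z$, we have $\E S_z(\lambda)\to1$ for each primitive $\lambda\in\cL^\ast\cap B_r$. Uniformly in $z$ and in $\lambda\in B_r$ with $\dist(\lambda,\cL^\ast)\ge\delta$, we have $\E S_z(\lambda)\to0$.
\end{claim}

\begin{proof}
By independence, $\E\,\el_m(u)=\el_m(\widetilde a)$. By \eqref{eq:sums},
\[
|\el_m(\widetilde a)-\el_m(a)|\le(C\ell^d)^m\exp(-\sigma^2/3\log^2\sigma)=o(Q^m/m).
\]
Put $p_k:=\sum_{x\in\cL}a_x^k$. Expanding $\prod_x(1+ta_x)=\exp(\sum_k(-1)^{k-1}p_kt^k/k)$ gives
\begin{equation}\label{eq:newton}
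\el_m(a)=\sum_{n=1}^m\frac{(-1)^{m-n}}{n!}\sum_{\substack{k_1+\dots+k_n=m\\k_i\ge1}}\frac{p_{k_1}\cdots p_{k_n}}{k_1\cdots k_n}.
\end{equation}
The absolute values of the coefficients in \eqref{eq:newton} add up to $1$, because $\exp(\sum_kt^k/k)=1/(1-t)$. By Poisson summation,
\begin{equation}\label{eq:poisson}
p_k=Q^k\Big(\frac{2\pi\ell^2}k\Big)^{d/2}\sum_{\nu\in\cL^\ast}\exp\Big(-\frac{2\pi^2\ell^2}k\Big|\nu-\frac{k\lambda}m\Big|^2\Big)\,e\Big(\Big\langle\nu-\frac{k\lambda}m,z\Big\rangle\Big).
\end{equation}
With $\delta_k:=\dist(k\lambda/m,\cL^\ast)$, it follows that for $k\le m$
\[
|p_k|\le C\ell^dQ^k\exp(-\ell^2\delta_k^2/k).
\]

Suppose first that $\dist(\lambda,\cL^\ast)\ge\delta$. If $\sum_ik_i=m$, then $\sum_i\delta_{k_i}\ge\delta$, and so $\sum_i\delta_{k_i}^2/k_i\ge\delta^2/m$ by the Cauchy--Schwarz inequality. Therefore
\[
|\el_m(a)|\le Q^m(C\ell^d)^m\exp(-\ell^2\delta^2/m).
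\]
This is $o(Q^m/m)$, since $\ell^2\delta^2/m\ge c\sigma(\log\sigma)^{3/2}$ while $m\log\sigma\le C\sigma(\log\sigma)^{1/2}$.

Now let $\lambda\in\cL^\ast$ be primitive. The open segment from $0$ to $\lambda$ misses $\cL^\ast$, so $\delta_k\ge ck/m$ for $k\le m/2$. As $\ell^2/m^2\ge c\log^3\sigma$, we get $|p_k|\le Q^k\exp(-\log^2\sigma)$ for such $k$. Every product in \eqref{eq:newton} with $n\ge2$ has at least one factor of this kind and at most one other factor. So these terms add up to at most $C\ell^dQ^m\exp(-\log^2\sigma)=o(Q^m/m)$. By \eqref{eq:poisson}, the term with $n=1$ equals $(1+o(1))C_m(\lambda)$.
\end{proof}

\begin{claim}\label{claim:variance}
Uniformly in $z$ and $\lambda\in B_r$, we have $\E|S_z(\lambda)|^2\le e^{(2r+o(1))H}$.
\end{claim}

\begin{proof}
Write $u_x=\widetilde a_x+(u_x-\widetilde a_x)$ and expand:
\[
\el_m(u)=\sum_{S\subset\cL,\ |S|\le m}\el_{m-|S|}\big((\widetilde a_x)_{x\notin S}\big)\prod_{x\in S}(u_x-\widetilde a_x).
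\]
The terms are orthogonal. Using \eqref{eq:sums} and $1/n!\le e^m/m^n$, we obtain
\[
\E|\el_m(u)|^2\le\sum_{n=0}^m\frac{(C\ell^d)^{m-n}}{(m-n)!}\Big(\frac{(CQ\ell^d)^n}{n!}\Big)^2\le C^m\max\Big\{\frac{\ell^d}m,\Big(\frac{Q\ell^d}m\Big)^2\Big\}^m.
\]
By \eqref{eq:sizes}, dividing by $Q^{2m}/m^2$ leaves at most $\sigma^{(2(d-1)+o(1))m}=e^{(2r+o(1))H}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:procedure}]
Let $\mathcal E_z$ be the event $\{\sum_x|u_x|\le C_1\ell^d\}$, which does not depend on $\lambda$. For a large constant $C_1$, the Chernoff bound and \eqref{eq:sums} give $\pr(\mathcal E_z^c)\le\exp(-\ell^d)$. Put $\widetilde S_z:=S_z\mathbf 1_{\mathcal E_z}$. These variables are independent for different $z$, and with probability $1-o(1)$ they all coincide with the $S_z$. By Claim \ref{claim:variance} and the Cauchy--Schwarz inequality, $\E\widetilde S_z(\lambda)=\E S_z(\lambda)+o(1)$ uniformly. Also, by \eqref{eq:sizes},
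\[
|\widetilde S_z(\lambda)|\le\frac{m\,(C_1\ell^d)^m}{m!\,Q^m}\le e^{(3r/2+o(1))H}.
\]
Since $|Z_R|=e^{(2\tau+o(1))H}$, Bernstein's inequality and Claim \ref{claim:variance} give, for each $\lambda\in B_r$,
\[
\pr\Big(\Big|\frac1{|Z_R|}\sum_{z\in Z_R}\big(\widetilde S_z(\lambda)-\E\widetilde S_z(\lambda)\big)\Big|>\frac1\sigma\Big)\le4\exp\big(-e^{(\tau-r)H}\big).
\]
We have $|\nabla_\lambda u_x|\le CR|u_x|$ and $|\nabla_\lambda\log Q^m|\le C\sigma^2$. Hence each $\widetilde S_z$ is Lipschitz on $B_r$ with constant $e^{O(H)}$. A union bound over a net of $e^{O(H)}$ points shows that the centered average tends to zero in probability, uniformly on $B_r$. Claim \ref{claim:mean} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:recovery}]
Part (b) follows from Theorem \ref{thm:main}, applied to any $\cL'$ with $\rho(\cL,\cL')>\tau$.

For (a), Theorem \ref{thm:procedure} shows that $\cL$ fits the data with probability tending to one. Suppose that, along a sequence $\sigma_n\to\infty$, both $\cL$ and $\cL_n$ fit the same data. It suffices to show that $\cL_n\to\cL$. Every primitive vector of $\cL_n^\ast\cap B_r$ is within $\delta\to0$ of $\cL^\ast\setminus\{0\}$, so the shortest vectors of $\cL_n^\ast$ stay away from zero. By Mahler's compactness theorem, every subsequence has a further subsequence that converges to a unimodular lattice $\cL'$.

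A primitive vector of $(\cL')^\ast$ of length less than $r$ is a limit of primitive vectors of $\cL_n^\ast$, so it lies in $\cL^\ast$. A primitive vector of $\cL^\ast\cap B_r$ is within $\delta$ of $\cL_n^\ast$, so it lies in $(\cL')^\ast$. Thus the two dual lattices agree in the open ball of radius $r$. Since $r>r(\cL)$, this forces $\cL'=\cL$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:gap}}\label{app:gap}

By applying linear functionals, it is enough to treat scalar $F$. Put $k:=\lfloor\pi\rho'b\rfloor$ and fix $\rho''$ with $\rho'<\rho''<\rho(\Lambda,\Lambda')$. Let $\chi$ be a smooth radial function which vanishes on $B_{\rho'}$ and equals $1$ outside $B_{\rho''}$. Define an even kernel $\mathcal K$ by
\[
\widehat{\mathcal K}(\lambda):=\chi(\lambda)\,(-4\pi^2|\lambda|^2)^{-k}.
\]
For large $k$, all derivatives of $\widehat{\mathcal K}$ of order at most $2d$ have $L^1$ norm at most $Ck^{2d}(2\pi\rho')^{-2k}$. Hence $|\mathcal K(x)|\le Ck^{2d}(2\pi\rho')^{-2k}(1+|x|)^{-2d}$. Since $\Lambda$ and $\Lambda'$ are uniformly discrete, $\Phi:=\mathcal K*\mu$ is continuous and
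\begin{equation}\label{eq:Phi}
\|\Phi\|_\infty\le Ck^{2d}(2\pi\rho')^{-2k}.
\end{equation}
For a Schwartz function $F$, Fubini's theorem gives $\int\Phi\,\Delta^kF\,\dd m_d=\int\mathcal K*\Delta^kF\,\dd\mu$. The function $F-\mathcal K*\Delta^kF$ has Fourier transform $(1-\chi)\widehat F$. This is supported in $B_{\rho''}$, which is disjoint from $\supp\widehat\mu$. So the function integrates to zero against $\mu$, and (a) follows.

For (b), let $\dd u$ be the uniform probability measure on the unit sphere of $\R^d$. By rotation invariance,
\[
\int\inner u\nabla^{2k}\,\dd u=c_k\,\Delta^k,\qquad c_k:=\int u_1^{2k}\,\dd u\ge ck^{-(d-1)/2}.
\]
By Cauchy's formula in one complex variable,
\[
\inner u\nabla^{2k}F(a)=\frac{(2k)!}{b^{2k}}\int_0^1F\big(a+b\,e(t)u\big)\,e(-2kt)\,\dd t.
\]
Together these give (b), with a measure $\omega$ of norm at most $Ck^d(2k)!\,b^{-2k}$. Finally, $2\pi\rho'b-2<2k\le2\pi\rho'b$, so \eqref{eq:Phi} and Stirling's formula yield
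\[
\|\Phi\|_\infty\|\omega\|\le Ck^{3d}\frac{(2k)!}{(2\pi\rho'b)^{2k}}\le Ck^{3d+1}e^{-2k}\le b^Ce^{-2\pi\rho'b}.
\]
This completes the proof. \qed

\end{document}
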